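\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\CC{{\mathbb{C}}}
\def\RR{{\mathbb{R}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\O{{\mathscr{O}}}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{exa}[them]{Example}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{que}[them]{Question}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Generalized Hopf manifolds with nef tangent bundles]{Generalized Hopf manifolds with nef tangent bundles and Kervaire spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which generalized Hopf manifolds of complete intersection type have nef tangent bundles. The answer includes complex structures on the product of an exotic Kervaire sphere and a circle. Hence, without the K\"ahler condition, a nef tangent bundle does not force homogeneity even of the underlying smooth manifold of the universal cover.
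\end{abstract}

\maketitle

\section{Introduction}

Since S. Mori's characterization of projective space \cite{Mori}, positivity of the tangent bundle has been expected to force homogeneity. F. Campana and T. Peternell \cite{CP} conjectured that a Fano manifold with nef tangent bundle is rational homogeneous. J.-P. Demailly, T. Peternell and M. Schneider \cite{DPS} defined nefness on arbitrary compact complex manifolds. They reduced the K\"ahler case to the Fano case, and classified the non-K\"ahler surfaces with nef tangent bundles, which are the Hopf and Kodaira surfaces.

In dimension $5$ the conjecture was proved by K. Watanabe \cite{Wa} for Picard number greater than one and by A. Kanemitsu \cite{Ka} in general. Dimension $6$ is treated in \cite{OAI}, and a recent preprint of T. Jiang and J. Li \cite{JL} gives a proof in all dimensions. Combined with the structure theory begun in \cite{DPS}, it shows that a compact K\"ahler manifold with nef tangent bundle is covered by some $G/P\times \CC^q$.

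For non-K\"ahler manifolds of dimension at least $3$ there is no such description. The familiar examples, such as homogeneous manifolds, Hopf manifolds, Calabi--Eckmann manifolds and Kodaira surfaces, are all covered by homogeneous spaces. This suggests the following weak form of the Campana--Peternell problem.

\begin{que}\label{Q}
Let $X$ be a compact complex manifold with nef tangent bundle. Is the universal cover of $X$ diffeomorphic to a homogeneous space of a Lie group?
\end{que}

We test it on the manifolds of E. Brieskorn and A. Van de Ven \cite{BV} and their analogues in higher codimension. Let $\CC^*$ act on $\CC^N$ by $t\cdot z=(t^{w_1}z_1,\dots,t^{w_N}z_N)$, where the $w_i$ are positive integers. Let $A\subset\CC^N$ be an invariant subvariety such that $A^\circ:=A\setminus\{0\}$ is smooth. For $0<|\lambda|<1$ we call
$$X_A:=A^\circ/\lambda^{\ZZ}$$
a {\it generalized Hopf manifold}. It is diffeomorphic to $\Sigma_A\times S^1$, where $\Sigma_A$ is the link of $A$. For $b\geq 2$, put
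$$A(n,b):=\{x_1^2+\dots+x_n^2+y^b=0\}\subset\CC^{n+1},$$
with any weights for which the equation is homogeneous. We obtain a complete classification for complete intersections.

\begin{them}[=Theorem~\ref{MT2}]\label{MT}
Let $A$ be a complete intersection of dimension $n\geq 3$. The tangent bundle of $X_A$ is nef if and only if $A$ is equivariantly isomorphic to $\CC^n$ with some positive weights, or to $A(n,b)$ for some $b\geq 2$.
\end{them}

The second family answers Question~\ref{Q} negatively.

\begin{them}\label{MTB}
\begin{enumerate}
\item Let $n$ be odd with $n+1$ not a power of $2$, and let $\Sigma^{2n-1}$ be the exotic Kervaire sphere. Then $\Sigma^{2n-1}\times S^1$ has a complex structure with nef tangent bundle. Its universal cover is not diffeomorphic to any homogeneous space.
\item In every odd complex dimension at least $5$, there are infinitely many homotopy types of $2$-connected compact complex manifolds with nef tangent bundles which are not homotopy equivalent to any compact homogeneous space.
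\item For $n\geq 4$ and $b\geq 3$, the nef tangent bundle of $X_{A(n,b)}$ has no Griffiths semipositive Hermitian metric.
\end{enumerate}
\end{them}

The first examples in (i) and (ii) are $5$-folds. By (iii), the Hermitian curvature flow, used in \cite{Us} to study manifolds with semipositive metrics, cannot be started from such a metric on $X_{A(n,b)}$. We do not classify all non-K\"ahler manifolds with nef tangent bundles, and Example~\ref{more} shows that the list in Theorem~\ref{MT} grows when $A$ is not a complete intersection.

The closest earlier classification is that of R. Pandharipande \cite{Pan}, who proved that convex rationally connected complete intersections in projective space are homogeneous. It corresponds to the case of equal weights. The orthogonal symmetry of $A(n,b)$ is classical. In Riemannian geometry it gives Kervaire spheres almost nonnegative curvature \cite{ST}, although the exotic ones have no invariant metric of nonnegative curvature \cite{GVWZ}. Parts (i) and (iii) are complex analogues of these two results. We do not use \cite{JL}.

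Our argument has three ingredients. The vector fields coming from $SO(n)\times\CC^*$ span the tangent bundle of $X_{A(n,b)}$ except in the normal direction to one divisor, and that normal bundle is nef. For the converse, positivity of Segre classes gives inequalities for the coefficients of a rational function of the weights, which we simplify by multiplying by series with nonnegative coefficients. In the cases that survive, a weighted plane in $A$ contradicts nefness.

Section~2 collects the results that we quote. In Section~3 we construct the examples and derive the numerical restrictions. Theorem~\ref{MT} is proved in Section~4 and Theorem~\ref{MTB} in Section~5. Throughout, $\PP(E)$ is the space of one-dimensional quotients of $E$, and $P_i$ is the coefficient of $t^i$ in a power series $P(t)$.

\section{Known results on nef bundles and links}

A line bundle on a compact Hermitian manifold $(Z,\omega)$ is {\it nef} if, for every $\varepsilon>0$, it has a smooth metric with curvature $\geq-\varepsilon\omega$. A vector bundle $E$ is {\it nef} if $\O_{\PP(E)}(1)$ is nef.

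\begin{pro}[{\cite[Section~1]{DPS}}]\label{nef}
Pull-backs, quotients and extensions of nef bundles are nef. A line bundle with a globally generated positive power is nef. On a projective manifold, the definition agrees with the numerical one.
\end{pro}

\begin{pro}[{\cite{Ga}}]\label{Gau}
Every compact complex surface has a Hermitian form $\omega$ with $\partial\bar\partial\omega=0$.
\end{pro}

\begin{pro}[{\cite{Bri}, \cite{Mil}, \cite{Bro}}]\label{link}
Let $n\geq3$ and $b\geq 2$. The link $\Sigma$ of $A(n,b)$ is an $(n-2)$-connected manifold of dimension $2n-1$, and the following holds.
\begin{enumerate}
\item If $n$ is even, then $H_{n-1}(\Sigma,\ZZ)\cong\ZZ/b$.
\item $\Sigma$ is a homotopy sphere if and only if $n$ and $b$ are odd. It is then the standard sphere for $b\equiv\pm1 \pmod 8$, and the Kervaire sphere for $b\equiv\pm3\pmod 8$.
\item The Kervaire sphere of dimension $2n-1$ is exotic if $n+1$ is not a power of $2$.
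\end{enumerate}
\end{pro}

\begin{pro}[{\cite{Mos}, \cite{Bre}}]\label{hom}
A simply connected homogeneous space of a Lie group is diffeomorphic to a vector bundle over a homogeneous space of a compact connected Lie group. A homotopy sphere which is homogeneous under a compact Lie group is diffeomorphic to the standard sphere.
\end{pro}

\section{Generalized Hopf manifolds with nef tangent bundles}

The first lemma is an instance of a standard gluing argument; compare M. P\u aun \cite{Pau}.

\begin{lem}\label{glue}
Let $E$ be a vector bundle on a compact complex manifold $X$, and let $D\subset X$ be a smooth divisor. Suppose that sections $\sigma_1,\dots,\sigma_l$ generate $E$ outside $D$, and that along $D$ they span a subbundle of $E|_D$ whose quotient is a nef line bundle $M$. Then $E$ is nef.
\end{lem}

\begin{proof}
View the $\sigma_i$ as sections of $\O(1)$ on $\PP(E)$. Their common zero set is the submanifold $B=\PP(M)\cong D$, and $\O(1)|_B\cong M$. The weight $\varphi_1=\log\sum|\sigma_i|^2$ is plurisubharmonic, is smooth outside $B$, and tends to $-\infty$ along $B$.

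Fix a Hermitian form $\omega$ on $\PP(E)$ and $\varepsilon>0$. Take a metric on $\O(1)|_B$ with curvature $\geq-\frac\varepsilon2\omega$, and extend it to a smooth weight $\varphi$ on $\O(1)$. Let $\delta$ be the distance to $B$. At points of $B$ the Levi form of $\delta^2$ is semipositive with kernel $T_B$. Thus, for large $C$, the weight $\varphi_2=\varphi+C\delta^2$ is smooth and has curvature $\geq-\varepsilon\omega$ near the closure of some neighborhood $W$ of $B$.

For large $C'$, a regularized maximum of $\varphi_1$ and $\varphi_2-C'$ equals $\varphi_1$ near $\partial W$ and $\varphi_2-C'$ near $B$. Extended by $\varphi_1$, it is a smooth weight with curvature $\geq-\varepsilon\omega$.
\end{proof}

\begin{pro}\label{suff}
If $A=\CC^n$, or if $A=A(n,b)$ with $n\geq 3$, then $T_{X_A}$ is nef.
\end{pro}

\begin{proof}
Let $\mathscr L$ be the line bundle on $X_A$ whose sections are the functions $g$ with $g(\lambda\cdot z)=\lambda g(z)$. If $m$ is a common multiple of the weights, the functions $z_i^{m/w_i}$ generate $\mathscr L^m$. So $\mathscr L$ is nef. For $A=\CC^n$ we have $T_{X_A}=\bigoplus\mathscr L^{w_i}$, which is nef.

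The group $SO(n,\CC)\times\CC^*$ acts on $A(n,b)^\circ$ and on $X_{A(n,b)}$. Since $n\geq3$, it has two orbits, the smooth divisor $D=\{y=0\}$ and its complement. The normal bundle of $D$ is $\mathscr L^{w}|_D$, where $w$ is the weight of $y$. Lemma~\ref{glue} applies to the vector fields of this action.
\end{proof}

For the rest of this section, $A\subset\CC^N$ has dimension $n\geq3$ and is defined by weighted homogeneous polynomials $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$. Here $r=N-n$, and the Jacobian matrix $df$ has rank $r$ on $A^\circ$.

A {\it test curve} consists of a smooth projective curve $C$, a line bundle $L$ on $C$, and sections $z_i\in H^0(C,L^{w_i})$ without common zero such that all $f_j(z)$ vanish. It carries the rank $n$ bundle
\begin{equation}\label{E}
E_C:=\ker\Big(df:\bigoplus_{i=1}^N L^{w_i}\longrightarrow\bigoplus_{j=1}^r L^{d_j}\Big).
\end{equation}

\begin{lem}\label{test}
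If $T_{X_A}$ is nef, then $E_C$ is nef for every test curve.
\end{lem}

\begin{proof}
A finite cover of a test curve is a test curve. It therefore suffices to show that each line bundle quotient $M$ of $E_C$ has nonnegative degree.

The $z_i$ define an equivariant map to $A^\circ$ from the complement of the zero section in $L^{-1}$. Dividing by $\lambda^\ZZ$, we get a compact surface $S$ with an elliptic bundle $p:S\to C$ and a map $S\to X_A$. The pull-back of $T_{X_A}$ is $p^*E_C$, so $p^*M$ is nef. Choose $\omega$ on $S$ as in Proposition~\ref{Gau}. The positive function $p_*\omega$ on $C$ is harmonic, hence constant, and
$$0\leq\int_S c_1(p^*M)\wedge\omega=(p_*\omega)\deg M.\qedhere$$
\end{proof}

\begin{lem}\label{segre}
Suppose that $E_C$ is nef for every test curve, and put
$$s(t):=\frac{\prod_{j=1}^r(1-d_jt)}{\prod_{i=1}^N(1-w_it)}.$$
Then $s_i\geq0$ for $0\leq i\leq n-1$.
\end{lem}

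\begin{proof}
Let $V\subset\PP^{N-1}$ be an irreducible component, with reduced structure, of the common zero set of the forms $f_j(u_1^{w_1},\dots,u_N^{w_N})$. It has dimension $n-1$. Formula (\ref{E}) with $L=\O_V(1)$ and $z_i=u_i^{w_i}$ defines a bundle $E$ on $V$. It is nef, because every smooth projective curve mapping to $V$ is a test curve. Let $h$ be the hyperplane class and $\zeta$ the tautological class on $\PP(E)$. Since $1/c(E^\vee)=s(h)$, we have
$$s_i\deg V=\zeta^{\,n-1+i}\,h^{\,n-1-i}\geq0.\qedhere$$
\end{proof}

We call a power series $P$ {\it admissible} if $P_0=1$ and all $P_i\geq0$, and {\it strictly admissible} if in addition $P_i>0$ for all $i\geq2$. A product of admissible series is admissible, and it is strictly admissible if one of the factors is.

\begin{lem}\label{adm}
\begin{enumerate}
\item If $0\leq a\leq c$, then $(1-at)/(1-ct)$ is admissible.
\item If $a,a'>0$ and $a+a'\leq c$, then
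$$Q(c;a,a'):=\frac{(1-at)(1-a't)}{1-ct}$$
is strictly admissible.
\item If $0<a_1,a_2,a_3<c$ and $a_1+a_2+a_3\leq 2c$, then $\prod_{i=1}^3(1-a_it)/(1-ct)^2$ is strictly admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The first two series are
$$1+\frac{(c-a)t}{1-ct}\qquad\text{and}\qquad 1+(c-a-a')t+\frac{(c-a)(c-a')t^2}{1-ct}.$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of the positive numbers $c-a_i$. Then $e_1\geq c$, and the third series is
$$1+(e_1-c)t+\frac{e_2t^2}{1-ct}+\frac{e_3t^3}{(1-ct)^2}.\qedhere$$
\end{proof}

\begin{pro}\label{key}
Suppose that $E_C$ is nef for every test curve, and let $d>0$. Then there is no strictly admissible series $P$ such that
$$sP=\frac{1-dt}{\prod_{i=1}^l(1-a_it)}\qquad\text{with } l\leq n \text{ and } 0\leq a_i\leq d/2.$$
\end{pro}

\begin{proof}
Suppose that $P$ exists. Adding factors with $a_i=0$, we may take $l=n$. Multiplying $P$ by the admissible series $(1-a_it)/(1-\frac d2t)$, we may take $a_i=d/2$ for all $i$. Then
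$$(sP)_{n-1}=\Big(\frac d2\Big)^{n-1}\left[\binom{2n-2}{n-1}-2\binom{2n-3}{n-2}\right]=0.$$
On the other hand, Lemma~\ref{segre} gives $(sP)_{n-1}\geq P_{n-1}$, and $P_{n-1}>0$ because $n\geq3$.
\end{proof}

\section{Proof of Theorem~\ref{MT}}

We prove the theorem in the following form.

\begin{them}[=Theorem~\ref{MT}]\label{MT2}
Let $A$ be a weighted homogeneous complete intersection of dimension $n\geq3$ which is smooth outside the origin. The following are equivalent.
\begin{enumerate}
\item $T_{X_A}$ is nef.
\item $E_C$ is nef for every test curve.
\item $A$ is equivariantly isomorphic to $\CC^n$ with some positive weights, or to $A(n,b)$ for some $b\geq2$.
\end{enumerate}
\end{them}

By Proposition~\ref{suff} and Lemma~\ref{test}, only (ii)$\Rightarrow$(iii) remains. Assume (ii). If some $f_j$ has a linear term, we use it to eliminate a variable. So we may assume that every monomial in every $f_j$ has ordinary degree at least $2$. If $r=0$, then $A=\CC^n$. Suppose that $r\geq1$, and arrange that
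$$w_1\leq\dots\leq w_N=:k,\qquad d_1\leq\dots\leq d_r=:d.$$

A {\it weighted plane} is a polynomial map $\varphi:\CC^2\to A$ with $\varphi^{-1}(0)=\{0\}$ which is equivariant when the coordinates $(\tau,\sigma)$ have weights $(1,k)$. Substituting $\sigma=\upsilon^k$ turns it into a test curve with $C=\PP^1$ and $L=\O(1)$.

\subsection{Case where $2k>d$}

Let $x_1,\dots,x_m$ be the variables of weight $k$, and let $y=(y_1,\dots,y_\rho)$ be the others. A monomial of weight at most $d$ has at most one factor $x_a$. Hence
$$f_j=\sum_{a=1}^m x_ah_{ja}(y)+g_j(y),\qquad h_{ja}(0)=0.$$
The subspace $\{y=0\}$ lies in $A$. Let $v_a$ be its $a$-th basis vector. Since $df$ has rank $r$ at $v_1$,
\begin{equation}\label{rank}
dh_{11}(0),\dots,dh_{r1}(0)\ \text{ are linearly independent.}
\end{equation}

\begin{lem}\label{cyl}
We have $m=1$, and the origin is the only common zero of the polynomials $g_j$ and $h_{j1}$.
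\end{lem}

\begin{proof}
Suppose otherwise. If $m\geq2$, put $z_0=v_2$. If $m=1$, put $z_0=(0,y_0)$, where $y_0\neq0$ is a common zero. In both cases $\varphi(\tau,\sigma)=\tau\cdot z_0+\sigma v_1$ is a weighted plane.

Along $\varphi$ the $x$-columns of $df$ vanish. The $y$-columns form a matrix $M_0(\tau)+\sigma M_1(\tau)$, where $M_1(\tau)$ is the Jacobian matrix of $(h_{11},\dots,h_{r1})$ at the $y$-component of $\tau\cdot z_0$. By (\ref{rank}), $M_1(\tau)$ has rank $r$ for small $\tau$, and hence for all $\tau$ by homogeneity.

Let $R=\CC[\tau,\sigma]$ and consider
$$K:=\ker\Big(M_0+\sigma M_1:\bigoplus_{i=1}^{\rho}R(w_i)\longrightarrow\bigoplus_{j=1}^rR(d_j)\Big).$$
Since $R$ has global dimension two, $K$ is a free graded module $\bigoplus R(a_l)$. On the associated test curve, $\bigoplus\O(a_l)$ is a direct summand of $E_C$, so $a_l\geq0$. The entries of the $l$-th generator of $K$ have weights $w_i-a_l<k$. They therefore do not involve $\sigma$, and each generator is annihilated by both $M_0$ and $M_1$.

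Put $\tau=1$. The matrix $M_0(1)+\sigma M_1(1)$ is surjective for every $\sigma\in\CC$, and its kernel is the fixed subspace $K_1\subset\CC^\rho$ spanned by the generators. Thus $M_0(1)$ and $M_1(1)$ induce maps $\CC^\rho/K_1\to\CC^r$ between $r$-dimensional spaces, and the second is invertible. So the determinant of the induced pencil is a polynomial of degree $r\geq1$ in $\sigma$. At one of its roots the pencil is not surjective, a contradiction.
\end{proof}

\begin{pro}
The case $2k>d$ does not occur.
\end{pro}

\begin{proof}
By (\ref{rank}) and Lemma~\ref{cyl}, there are weighted homogeneous coordinates
$$x_1,\quad h_{11},\dots,h_{r1},\quad u_1,\dots,u_{n-1}$$
on $\CC^N$, where the $u_i$ are among the $y$'s. Here $h_{j1}$ has weight $d_j-k$, and $u_i$ has some weight $c_i<k$. On the subspace with coordinates $u_i$, the polynomials $g_1,\dots,g_r$ vanish simultaneously only at the origin. Hence $r\geq n-1$. Moreover, a pure power of each $u_i$ occurs in some $g_j$, so $c_i\leq d/2$.

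By Lemma~\ref{segre},
$$0\leq s_1=k+\sum_{i=1}^{n-1}c_i-rk<(n-r)k.$$
Therefore $r=n-1\geq2$. The series
$$P=Q(d_1;d_1-k,k)\prod_{j=2}^{r-1}Q(d_j;d_j-k,c_{j+1})$$
is strictly admissible by Lemma~\ref{adm}~(ii), and
$$sP=\frac{1-dt}{(1-(d-k)t)(1-c_1t)(1-c_2t)}.$$
As $d-k<d/2$ and $n\geq3$, this contradicts Proposition~\ref{key}.
\end{proof}

\subsection{Case where $2k\leq d$ and $r\geq2$}

\begin{pro}
The case $2k\leq d$, $r\geq2$ does not occur.
\end{pro}

\begin{proof}
We have $w_1+w_2\leq d_1$. Otherwise $f_1$ is a multiple of $z_1^a$ by a constant, with $a\geq2$, and $df_1$ vanishes on $A$.

We also have $w_{j+1}\leq d_j$ for every $j$. Otherwise $f_1,\dots,f_j$ involve only $z_1,\dots,z_j$. Their differentials are independent at any point of $A^\circ$. Such a point therefore projects to an isolated point of the weighted cone $\{f_1=\dots=f_j=0\}\subset\CC^j$, which must be the origin. But the differentials vanish there.

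By Lemma~\ref{adm}, the series
$$P=Q(d_1;w_1,w_2)\prod_{j=2}^{r-1}\frac{1-w_{j+1}t}{1-d_jt}$$
is strictly admissible. It satisfies $sP=(1-dt)/\prod_{i=r+1}^N(1-w_it)$. The denominator has $n$ factors, and $w_i\leq d/2$. This contradicts Proposition~\ref{key}.
\end{proof}

\subsection{Case where $2k\leq d$ and $r=1$}

\begin{pro}
If $2k\leq d$ and $r=1$, then $A\cong A(n,b)$ for some $b\geq2$.
\end{pro}

\begin{proof}
Let $x_1,\dots,x_m$ be the variables of weight $d/2$, where possibly $m=0$, and let $y_1,\dots,y_\rho$ be those of smaller weight. Then $m+\rho=n+1$ and
$$f_1=q(x)+\sum_a x_ah_a(y)+g(y),$$
where $q$ is a quadratic form and the $h_a$ have no constant or linear terms. A nonzero vector in the kernel of $q$ would be a point of $A^\circ$ where $df_1=0$. So $q$ is nondegenerate. Completing squares, we may assume that
$$f_1=x_1^2+\dots+x_m^2+g(y).$$
Every monomial of $g$ has ordinary degree at least $3$. By the Euler relation, $g$ has no critical point other than the origin.

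Suppose that $\rho\geq3$. Some partial derivative of $g$ is nonzero on the $y_\rho$-axis, so $g$ contains a monomial $y_iy_\rho^a$ with $a\geq2$. Hence
$$w_1+w_2+w_3\leq w_i+2w_\rho\leq d.$$
By Lemma~\ref{adm}~(iii), $P=\prod_{i=1}^3(1-w_it)/(1-\frac d2t)^2$ is strictly admissible. We have
$$sP=\frac{1-dt}{(1-\frac d2t)^2\prod_{i=4}^{n+1}(1-w_it)},$$
contrary to Proposition~\ref{key}.

Suppose that $\rho=2$. Then $m\geq2$ and $d=2k$. Choose $v\neq0$ with $\sum v_a^2=0$ and $y_0\neq0$ with $g(y_0)=0$. The map $\varphi(\tau,\sigma)=(\sigma v,\tau\cdot y_0)$ is a weighted plane. Let $w<k$ be the largest weight of a variable $y_i$ with $\partial g/\partial y_i(y_0)\neq0$. Along $\varphi$,
$$df_1=2\sigma\sum_a v_a\,dx_a+\tau^{d-w}\theta,\qquad\theta:=\sum_{w_i\leq w}\tau^{w-w_i}\frac{\partial g}{\partial y_i}(y_0)\,dy_i.$$
The forms $\sum v_a\,dx_a$ and $\theta$ are independent at every point. On the associated test curve, $df_1$ therefore factors through a surjection $\bigoplus\O(w_i)\to\O(k)\oplus\O(w)$. It follows that $E_C$ surjects onto
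$$\ker\big(\O(k)\oplus\O(w)\to\O(2k)\big)\cong\O(w-k).$$
This has negative degree, a contradiction.

Thus $\rho\leq1$. If $\rho=0$, then $A=A(n,2)$. If $\rho=1$, then $g$ is a nonzero multiple of $y_1^b$ with $b\geq3$, and $A\cong A(n,b)$.
\end{proof}

This proves Theorem~\ref{MT2}. Its condition (ii) also has a meaning for projective orbifolds.

\begin{cor}
A quasi-smooth weighted complete intersection $[A^\circ/\CC^*]$ of dimension at least $2$ has nef orbifold tangent bundle if and only if $A$ is as in Theorem~\ref{MT2}~{\rm (iii)}.
\end{cor}

\begin{proof}
Test curves are exactly the morphisms from smooth projective curves to the stack $[A^\circ/\CC^*]$. The pull-back of the tangent bundle is the quotient of $E_C$ by the trivial line bundle spanned by the Euler field. By Proposition~\ref{nef}, it is nef if and only if $E_C$ is.
\end{proof}

\section{Case where $A=A(n,b)$}

We now prove the three parts of Theorem~\ref{MTB} in order.

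\begin{pro}\label{Ker}
Let $A$ be a complete intersection of dimension $n\geq3$ whose link is a homotopy sphere. If $T_{X_A}$ is nef, then $\Sigma_A$ is the standard sphere or the Kervaire sphere. The Kervaire sphere occurs for every odd $n\geq 3$. When it is exotic, the universal cover of $X_A$ is not diffeomorphic to a homogeneous space.
\end{pro}

\begin{proof}
The first two assertions follow from Theorem~\ref{MT2} and Proposition~\ref{link}; for the second, take $A=A(n,3)$. The universal cover of $X_A$ is $\Sigma_A\times\RR$. If it is homogeneous, then by Proposition~\ref{hom} it is a vector bundle over a compact homogeneous space. The base is a homotopy $(2n-1)$-sphere, hence the standard sphere, and the bundle is a trivial line bundle. So $\Sigma_A\times\RR$ is diffeomorphic to $S^{2n-1}\times\RR$. Then $\Sigma_A$ is $h$-cobordant, and therefore diffeomorphic, to $S^{2n-1}$.
\end{proof}

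In particular, although every exotic $7$-sphere is the link of a weighted homogeneous hypersurface \cite{Bri}, none of the resulting $4$-folds has nef tangent bundle.

For simply connected examples we use the Calabi--Eckmann construction, as in \cite{BV}. Put
$$Y(n,b):=\big(A(n,b)^\circ\times(\CC^2\setminus\{0\})\big)/\CC,$$
where $t\in\CC$ acts by $(z,u)\mapsto(e^t\cdot z,\,e^{\sqrt{-1}\,t}u)$. Each orbit meets $\Sigma_{A(n,b)}\times S^3$ transversally in one point. So $Y(n,b)$ is a compact complex manifold of dimension $n+1$, diffeomorphic to that product.

\begin{pro}
For $n\geq 3$ the tangent bundle of $Y(n,b)$ is nef. For fixed even $n\geq4$, these manifolds are $2$-connected and have pairwise distinct homotopy types, and only finitely many of them are homotopy equivalent to a compact homogeneous space.
\end{pro}

\begin{proof}
The group $SO(n,\CC)\times\CC^*\times GL(2,\CC)$ has two orbits on $Y(n,b)$, the smooth divisor $D=\{y=0\}$ and its complement. The bundle $\O(bD)$ is generated by the sections $x_1^2,\dots,x_n^2,y^b$. Hence the normal bundle of $D$ is nef, and Lemma~\ref{glue} applies.

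Let $n\geq4$ be even. By Proposition~\ref{link}, $Y(n,b)$ is $2$-connected and the torsion subgroup of $H_{n-1}(Y(n,b),\ZZ)$ is $\ZZ/b$. A compact $2$-connected homogeneous space can be written as $K/K'$, where $K$ is compact, simply connected and acts almost effectively. The dimension of $K$ is bounded in terms of that of $K/K'$. The subgroup $K'$ is connected and simply connected, hence semisimple. A compact Lie group has finitely many conjugacy classes of connected semisimple subgroups. So there are only finitely many such spaces in each dimension.
\end{proof}

\begin{pro}
Let $n\geq4$ and $b\geq3$. Then $X_{A(n,b)}$ has no Hermitian metric with Griffiths semipositive Chern curvature.
\end{pro}

\begin{proof}
Write $A=A(n,b)$, and suppose that such a metric exists. The square $H$ of the dual norm is plurisubharmonic on $T^*X_A$. We average over the compact group $O(n,\RR)\times(\CC^*/\lambda^\ZZ)$ and pull back to $T^*A^\circ$. We obtain a plurisubharmonic function $H$ which is a positive definite Hermitian form on each fiber. It is invariant under $O(n,\RR)$ and under $(x,y)\mapsto(t^bx,t^2y)$.

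Let $\langle\ ,\ \rangle$ be the standard bilinear form on $\CC^n$. For $a\in\CC^n$, let $a^\flat$ be the restriction of $\langle a,dx\rangle$ to $A^\circ$. At a point $(x,y)\in A^\circ$ we have
\begin{equation}\label{rel}
x^\flat+\tfrac b2\,y^{b-1}dy=0.
\end{equation}

Let $v\neq0$ be isotropic. The Hermitian form $u\mapsto H_{(v,0)}(u^\flat)$ on $v^\perp/\CC v$ is invariant under the stabilizer $O(n-2,\RR)$ of $v$, which acts irreducibly. Our group is transitive on nonzero isotropic vectors. Hence there is a constant $c$ such that
\begin{equation}\label{div}
H_{(v,0)}(u^\flat)=c\,|u\wedge v|^2\qquad\text{for all isotropic } v\neq0 \text{ and all } u\in v^\perp.
\end{equation}

Now assume also that $\langle u,u\rangle=-1$, and put $\varphi(\tau,\sigma)=(\sigma v+\tau^bu,\tau^2)\in A$. By (\ref{rel}),
$$\xi:=\tau^{-b}v^\flat=-\sigma^{-1}\big(u^\flat+\tfrac b2\,\tau^{b-2}dy\big)$$
is a holomorphic section of $\varphi^*T^*A^\circ$ on $\CC^2\setminus\{0\}$. The plurisubharmonic function $H(\xi)$ is invariant under $(\tau,\sigma)\mapsto(t\tau,t^b\sigma)$. It therefore attains its maximum and is constant. We compare its values at $(1,0)$ and $(0,1)$. Since $b\geq3$, the term in $dy$ vanishes at the second point, and (\ref{div}) gives
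$$H_{(u,1)}(v^\flat)=c\,|u\wedge v|^2.$$

For fixed $u$, both sides are Hermitian forms in $v\in u^\perp$, and they agree on the isotropic cone. As $n\geq4$, this cone is irreducible and spans $u^\perp$. By polarization on the cone, the two forms coincide. The $\CC^*$-invariance now gives
\begin{equation}\label{open}
H_{(x,y)}(v^\flat)=c\,|x\wedge v|^2\qquad\text{whenever } y\neq0 \text{ and } \langle x,v\rangle=0.
\end{equation}

Let $(x,y)$, with $y\neq0$, tend to a point $(x_0,0)\in A^\circ$. Choose $a$ with $\langle a,x_0\rangle\neq0$, and put
$$v=y^{1-b}x+\frac{y}{\langle a,x\rangle}\,a.$$
Then $\langle x,v\rangle=0$ and $x\wedge v\to0$, while $v^\flat\to-\frac b2\,dy$ by (\ref{rel}). So (\ref{open}) implies $H_{(x_0,0)}(dy)=0$. But $dy$ is a nonzero covector at $(x_0,0)$, a contradiction.
\end{proof}

\begin{exa}\label{more}\rm
Let $V$ be $\PP^m\times\PP^m$ with $m\geq2$, the Grassmannian of $2$-planes in $\CC^{2m}$ with $m\geq3$, or the Cayley plane, in its minimal embedding. Let $\ell$ be a general linear form. It is fixed by a group $G$ of type $SL(m+1)$, $Sp(2m)$ or $F_4$ respectively, whose orbits on $V$ are the smooth divisor $\{\ell=0\}$ and its complement \cite{Ak}. For $b\geq2$, put
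$$A=\{(x,y)\in\widehat V\times\CC\mid \ell(x)=y^b\},$$
where $\widehat V$ is the affine cone and $(x,y)$ has weights $(b,1)$. The vector fields of $G\times\CC^*$ span the tangent bundle of $A^\circ$ outside $\{y=0\}$, and along that divisor they span its tangent bundle. As in Proposition~\ref{suff}, $T_{X_A}$ is nef. The embedding codimension of $A$ is greater than one, so $A$ is not in the list of Theorem~\ref{MT}. Thus the complete intersection hypothesis cannot be omitted.
\end{exa}

\end{document}
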